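\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\J}{\mathbf{J}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SK}{\mathsf{S}}
\newcommand{\sat}{\mathsf{Sat}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\Law}{\operatorname{Law}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of metastability for heavy-tailed spin glasses]{A short proof of metastability for heavy-tailed\\ spin glass dynamics}
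\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Glauber dynamics for the mean-field spin glass whose couplings have power-law tails of index $\alpha\in(0,1)$. Gheissari and Grant proved that, on exponential timescales, the well occupied by the dynamics evolves approximately as an explicit Markov chain. We give a short and self-contained proof of their theorem. Its main step is a single comparison between the Dirichlet forms of the two chains, which shows that their semigroups are approximately intertwined, uniformly over all times. The argument also removes the assumption that the observation times are separated, and it covers a wider range of timescales.
\end{abstract}

\maketitle

\section{Introduction}

A spin glass out of equilibrium is expected to spend long periods in wells of its energy landscape, and to move between them only rarely. If it equilibrates inside each well before leaving, then its motion among the wells should be close to Markovian. General frameworks for statements of this kind include the potential-theoretic approach of~\cite{BEGK} and the martingale approach of~\cite{BL,LLM}. Spin glasses are a demanding test case, since the number of wells grows with the dimension; see~\cite{BBG} for the random energy model.

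Heavy-tailed, or L\'evy, spin glasses go back to Cizeau and Bouchaud~\cite{CB}, and their equilibrium behavior was studied rigorously in~\cite{JL,CKS}. For tail index $\alpha<1$, Gheissari and Grant~\cite{GG} identified wells for the Glauber dynamics, indexed by the ways of satisfying the largest bonds, and proved a Markov approximation for the motion between them. To our knowledge, theirs is the only existing proof. It treats one timescale at a time. On each scale it singles out the one bond that is neither frozen nor equilibrated, and couples the successive flips of that bond to a two-state chain. This requires a block dynamics analysis, mixing bounds for a hierarchy of restrictions of both chains, and concentration estimates for time-averaged flip rates.

In this paper, we prove the same theorem without any of these steps. All timescales are handled together by one estimate on Dirichlet forms.

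\subsection{The well process and its Markov approximation}
Fix $\alpha\in(0,1)$. Under $\p_\J$, let the couplings $\J=(J_e)$, indexed by the edges $e=\{i,j\}$ of the complete graph on $\{1,\dots,N\}$, be i.i.d.\ with density
\begin{equation}\label{eq:density}
\frac{\alpha}{2N}\,|x|^{-1-\alpha}\,\mathbf 1\{|x|\ge N^{-1/\alpha}\}\,.
\end{equation}
For $\beta>0$, the Gibbs measure on $\Sigma_N=\{\pm1\}^N$ is
\[
\pi(\sigma)\propto e^{\beta H(\sigma)}\,,\qquad\text{where}\qquad H(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j\,.
\]
Write $\sigma^v$ for $\sigma$ with its $v$'th coordinate reversed. The Glauber dynamics $(X(t))_{t\ge0}$ resamples each spin at rate one from its conditional law under $\pi$. Thus it jumps from $\sigma$ to $\sigma^v$ at rate $\pi(\sigma^v)/(\pi(\sigma)+\pi(\sigma^v))$.

Given $a,\gamma>0$, consider the timescale and the set of large bonds
\[
t_{a,\gamma}=e^{aN^\gamma}\,,\qquad E_{a,\gamma}=\{e:2\beta|J_e|\ge aN^\gamma\}=\{e_1,\dots,e_K\}\,,\qquad e_l=\{v_l,w_l\}\,.
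\]
For the values of $\gamma$ considered below, these edges are vertex disjoint with high probability (Lemma~\ref{lem:couplings}). The next two definitions are those of~\cite{GG}.

\begin{definition}
Let $\sat(\sigma)=\{\{i,j\}:J_{ij}\sigma_i\sigma_j>0\}$. The well with label $y\in\{\pm1\}^K$ is
\[
\cC_y=\{\sigma: E_{a,\gamma}\subset\sat(\sigma)\text{ and }\sigma_{v_l}=y_l\text{ for all }l\le K\}\,,
\]
and $\pi_y=\pi(\,\cdot\mid\cC_y)$. Set $\SK(\sigma)=y$ for $\sigma\in\cC_y$, and $\SK(\sigma)=\partial$ if $\sigma$ lies in no well.
\end{definition}

\begin{definition}\label{def:Y}
Let $Z_v(\sigma)=\exp(-2\beta\sum_{w\ne v}J_{vw}\sigma_v\sigma_w)=\pi(\sigma^v)/\pi(\sigma)$. The process $(Y(s))_{s\ge0}$ is the Markov chain on $\{\pm1\}^K$ which, in state $y$, replaces its $l$'th coordinate by a uniform sign at rate
\[
t_{a,\gamma}\,\E_{\pi_y}[Z_{v_l}+Z_{w_l}]\,.
\]
\end{definition}

Throughout, $X(0)$ is uniform on $\Sigma_N$ and $Y(0)$ is uniform on $\{\pm1\}^K$. The range of timescales is described by the exponents
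\[
\gamma_0=\frac{5\alpha+1}{2\alpha(2\alpha+1)}\,,\qquad \gamma_1=\frac{3\alpha+1}{2\alpha(\alpha+1)}\,,\qquad\text{which satisfy}\qquad \frac12+\frac1{2\alpha}<\gamma_1<\gamma_0<\frac1\alpha\,.
\]

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$. There is an event of $\p_\J$-probability $1-o(1)$ on which the following is true for all $\beta>0$, $a>0$ and $\gamma\in(\gamma_0,\frac1\alpha)$, once $N\ge N_0(\alpha,\beta,a,\gamma)$. For every $n\ge1$ and all $0\le s_1\le\dots\le s_n$,
\begin{equation}\label{eq:main}
\dtv\Big(\Law\big(\SK(X(s_it_{a,\gamma}))\big)_{i\le n}\,,\ \Law\big(Y(s_i)\big)_{i\le n}\Big)\le Ne^{-2s_1t_{a,\gamma}}+ne^{-N}\,.
\end{equation}
If the event is allowed to depend on $(\beta,a,\gamma)$, the same holds for every $\gamma\in(\gamma_1,\frac1\alpha)$.
\end{theorem}

\begin{remark}
The first assertion contains the main theorem of Gheissari and Grant~\cite[Theorem~1.4]{GG}. The times may depend on $N$ and $\J$ in any way, they need not be separated, and $n$ may be any $o(e^N)$. Some lower bound on $s_1$ is needed for the distance to vanish, because $X(0)$ lies in a well with probability only $2^{-K}$. The proof in~\cite{GG} takes $s_1$ bounded away from zero; in~\eqref{eq:main} it is enough that $s_1t_{a,\gamma}\ge\log N$.
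\end{remark}

\subsection{Proof ideas}
Let $P_t$ and $\hat P_t$ be the semigroups of $X(t)$ and of $\hat Y(t)=Y(t/t_{a,\gamma})$. Let $\Lambda(y,\sigma)=\pi_y(\sigma)$, so that $\Lambda f(y)$ is the Gibbs average of $f$ over $\cC_y$. If we had $\Lambda P_t=\hat P_t\Lambda$, then the well process started from any $\pi_y$ would be exactly Markov, by the criterion of Rogers and Pitman~\cite{RP}. We show that this identity holds up to an exponentially small error, uniformly in $t$. The argument has three parts.
\begin{enumerate}
\item The bonds larger than about $N^{1/(2\alpha)}$ form a matching, and all the others together have weight at most $W\approx N^{1/2+1/(2\alpha)}$. The gap between $E_{a,\gamma}$ and the remaining bonds is much larger than $W$. We can therefore afford to lose factors $e^{O(W)}$ in every error term. Since $W\ge N$, this includes summing over the whole state space.
\item We extend a function $g$ of the wells to a function $G$ on $\Sigma_N$ by multilinear interpolation. A direct computation shows that the Dirichlet form of $X$ at $(f,G)$ is close to that of $\hat Y$ at $(\Lambda f,g)$, with an error that is small \emph{relative to the energies of $f$ and $g$}.
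\item Take $f$ and $g$ to be eigenfunctions, with eigenvalues $\lambda$ and $\mu$. By (2), either $\Lambda f$ is almost orthogonal to $g$, or $\lambda/\mu$ is almost one. In the second case, $e^{-\lambda t}$ and $e^{-\mu t}$ are close for all $t$ at once.
\end{enumerate}

Several ingredients have precedents. The splitting of the bonds in (1), the reversibility of $Y$, and the description of the initial descent into a well come from~\cite{GG}; we reprove what we use. The path argument in Section~\ref{sec:well} is a crude form of that of Holley and Stroock~\cite{HS}. Approximate intertwining is proposed as a description of metastability in~\cite{ACGM}, and chains with Gibbs-averaged rates are studied by entropy methods in~\cite{HiSh}. Nearly harmonic test functions such as $G$ are standard in the potential-theoretic approach. Comparing forms on two Hilbert spaces through a pair of identification maps is the idea behind Post's quasi-unitary equivalence~\cite{Post,MNP}. No result of these papers is needed below: we use only basic facts on finite reversible chains, as found in~\cite{LP}.

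\section{Preliminary estimates on the couplings}\label{sec:prelim}

The law of $\J$ enters the proof only through the following first-moment bounds, which are variants of estimates in~\cite[Section~2]{GG}. Set
\[
r=N^{\frac1{2\alpha}}\log N\,,\qquad W=N^{\frac12+\frac1{2\alpha}}\log N\,,\qquad \Delta=W\log N\,,\qquad M=\{e:|J_e|>r\}\,.
\]

\begin{lemma}\label{lem:couplings}
Each of the following has $\p_\J$-probability $1-o(1)$.
\begin{enumerate}
\item The edges of $M$ are vertex disjoint.
\item $\sum_{e\notin M}|J_e|\le W$.
\item There are no two edges $e\ne e'$ with $N^{\gamma_0}\log^2N\le|J_e|\le|J_{e'}|\le|J_e|+\Delta$.
\item No $|J_e|$ lies in $[h-\Delta,h]$, where $h=\frac a{2\beta}N^\gamma$ for fixed $\beta,a>0$ and $\gamma>\gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:density}, the density of $|J_e|$ is at most $\frac\alpha Nx^{-1-\alpha}$. The expected number of adjacent pairs of edges in $M$ is at most $N^3(Nr^\alpha)^{-2}=(\log N)^{-2\alpha}$. The sum in (2) has mean at most $\frac\alpha{1-\alpha}Nr^{1-\alpha}=o(W)$. With $x_0=N^{\gamma_0}\log^2N$, the expected number of pairs in (3) is at most
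\[
N^4\int_{x_0}^\infty\Delta\Big(\frac\alpha Nx^{-1-\alpha}\Big)^2dx\le N^2\Delta\,x_0^{-1-2\alpha}=(\log N)^{-4\alpha}\,.
\]
Since $\Delta=o(h)$, the expected number of edges in (4) is $O(N\Delta h^{-1-\alpha})=O(N^{(1+\alpha)(\gamma_1-\gamma)}\log^2N)$. Markov's inequality gives all four claims.
\end{proof}

From now on $N$ is large and $\J$ is fixed. We assume (1), (2), (3) for the first assertion of Theorem~\ref{thm:main}, and (1), (2), (4) for the second. We also assume $K\ge1$, as otherwise there is one well and nothing to prove. Since $r$ and $\Delta$ are $o(N^\gamma)$, we have $E_{a,\gamma}\subset M$, and in either case $|J_{e'}|>|J_e|+\Delta$ whenever $e'\in E_{a,\gamma}$ and $e\notin E_{a,\gamma}$. This is our only use of (3) or (4). In terms of
\[
b_e=2\beta|J_e|\,,\qquad b_l=b_{e_l}\,,\qquad \eps=e^{-\beta\Delta}\,,\qquad T=\eps\min_{l\le K}e^{b_l}\,,
\]
we therefore have
\begin{equation}\label{eq:separation}
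e^{-b_l}\le\eps/T\le\eps^2\quad\text{for }l\le K\,,\qquad\text{and}\qquad e^{b_e}\le\eps T\quad\text{for }e\notin E_{a,\gamma}\,.
\end{equation}

We may assume that $J_e>0$ for all $e\in M$. Indeed, for each negative bond of $M$, choose one endpoint ($w_l$ if the bond is $e_l$), and reverse the sign of its spin and of all couplings incident to it. This change of variables preserves every $|J_e|$ and both laws in~\eqref{eq:main}.

We write $A\lesssim B$ if $A\le e^{CW}B$ for a constant $C$ depending only on $\beta$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Since $N\le W=o(\Delta)$, this notation obeys two rules:
\begin{itemize}
\item a sum of $e^{O(N)}$ terms that are uniformly $\lesssim B$ is itself $\lesssim B$;
\item a quantity that is $\lesssim\eps$ is at most $e^{-N}$ for large $N$.
\end{itemize}

\begin{lemma}\label{lem:weights}
For every $\sigma\in\Sigma_N$,
\begin{equation}\label{eq:weights}
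\pi(\sigma)\asymp\prod_{e\in M\setminus\sat(\sigma)}e^{-b_e}\,.
\end{equation}
In particular, $\pi(\cC_y)\asymp1$ for every $y$, and $\pi(\SK=\partial)\lesssim\eps^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:couplings}(2), $\beta H(\sigma)$ is within $\beta W$ of $\beta\sum_{e\in M}J_e-\sum_{e\in M\setminus\sat(\sigma)}b_e$. The product in~\eqref{eq:weights} is at most one, and it equals one somewhere in each well because $M$ is a matching. Its sum over $\sigma$ thus lies in $[1,2^N]$. This gives~\eqref{eq:weights} and $\pi(\cC_y)\asymp1$. The last claim follows from~\eqref{eq:separation}.
\end{proof}

If $e_l\notin\sat(\xi)$, we write $\xi^+$ and $\xi^-$ for the two neighbors of $\xi$ obtained by setting both spins of $e_l$ to $+1$ or to $-1$; the index $l$ will be clear from the context. By~\eqref{eq:weights},
\begin{equation}\label{eq:saddle}
\pi(\xi)\asymp e^{-b_l}\,\pi(\xi^\pm)\,.
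\end{equation}

\section{Relaxation in a well}\label{sec:well}

In this section we show that by time $T$ the dynamics has fallen into a uniformly random well and equilibrated there. The Dirichlet form of $X$ is
\[
\cE(f,f')=\sum_{\{\sigma,\eta\}}Q(\sigma,\eta)\big(f(\sigma)-f(\eta)\big)\big(f'(\sigma)-f'(\eta)\big)\,,\qquad Q(\sigma,\eta)=\frac{\pi(\sigma)\pi(\eta)}{\pi(\sigma)+\pi(\eta)}\,,
\]
where the sum is over unordered pairs of neighbors in $\Sigma_N$. Note that $Q(\sigma,\eta)\ge\frac12\min\{\pi(\sigma),\pi(\eta)\}$. Write $\cE(f)=\cE(f,f)$, and let $\cE_y(f)$ be the part of this sum with $\sigma,\eta\in\cC_y$.

\subsection{A Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
For every $y\in\{\pm1\}^K$ and every $f:\Sigma_N\to\mathbb R$,
\[
\sum_{\sigma\in\cC_y}\pi(\sigma)\big(f(\sigma)-\Lambda f(y)\big)^2\lesssim\eps T\,\cE_y(f)\,.
\]
\end{lemma}

\begin{proof}
Let $\sigma^*\in\cC_y$ have spin $+1$ at every vertex not covered by $E_{a,\gamma}$. Join $\sigma\in\cC_y$ to $\sigma^*$ by setting these spins to $+1$ one at a time, treating the two endpoints of each edge of $M\setminus E_{a,\gamma}$ consecutively. At any configuration $\eta$ on this path, at most one edge of $M$ is unsatisfied that was satisfied in $\sigma$, and that edge is not in $E_{a,\gamma}$. By~\eqref{eq:weights} and~\eqref{eq:separation}, $\pi(\eta)\gtrsim\pi(\sigma)/(\eps T)$. Each step $\{\eta,\eta'\}$ of the path therefore has
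\[
\big(f(\eta)-f(\eta')\big)^2\le\frac{\cE_y(f)}{Q(\eta,\eta')}\lesssim\frac{\eps T\,\cE_y(f)}{\pi(\sigma)}\,.
\]
There are at most $N$ steps, so $\pi(\sigma)(f(\sigma)-f(\sigma^*))^2\lesssim\eps T\,\cE_y(f)$. Now sum over $\sigma\in\cC_y$. Replacing $f(\sigma^*)$ by the mean $\Lambda f(y)$ can only decrease the sum.
\end{proof}

Equivalently, the Glauber dynamics restricted to $\cC_y$ has spectral gap $\gap_y\gtrsim(\eps T)^{-1}$. By Cauchy--Schwarz and the spectral theorem, the law of that chain at time $t$, started from $\sigma$, is within total-variation distance
\begin{equation}\label{eq:L2}
\pi_y(\sigma)^{-1/2}\,e^{-t\,\gap_y}
\end{equation}
of $\pi_y$. Since $b_e<aN^\gamma$ for $e\notin E_{a,\gamma}$, the bound~\eqref{eq:weights} shows that $\log(1/\pi_y(\sigma))$ is at most polynomial in $N$, as is $\log(1/\eps)$. On the other hand, $\frac T2\gap_y\ge e^N$. Hence~\eqref{eq:L2} is at most $\eps$ for all $t\ge T/2$.

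\subsection{Falling into a well}

\begin{lemma}\label{lem:entrance}
We have
\[
\dtv\Big(\Law(X(T)),\ 2^{-K}\sum_y\pi_y\Big)\lesssim\eps\,.
\]
Moreover, for $t\le T$, the process $\SK(X(\cdot))$ is constant on $[t,T]$ except with probability at most $Ne^{-2t}+e^{CW}\eps$, where $C=C(\beta)$.
\end{lemma}

\begin{proof}
Let $X'$ follow the Glauber rule, except that an endpoint of an edge $e_l$, when updated, copies the spin at the other endpoint. Run $X$ and $X'$ with the same initial state and clocks, and with the same updates at all other vertices for as long as they agree. By~\eqref{eq:saddle} and~\eqref{eq:separation}, each clock ring separates them with probability $\lesssim\eps/T$. The expected number of rings by time $T$ is $NT$, so $X=X'$ on $[0,T]$ except with probability $\lesssim\eps$. It remains to study $X'$.

At the first ring on $e_l$, both of its spins freeze at the initial value of the endpoint that did not ring. These $K$ values are independent uniform signs. Let $\tau$ be the first time by which every $e_l$ has had a ring, so that $\p(\tau>t)\le Ne^{-2t}$. Then $y=\SK(X'(\tau))$ is uniform, and after time $\tau$ the process $X'$ is the Glauber dynamics restricted to $\cC_y$. This proves the second claim. For the first, condition on the history up to $\tau$. On $\{\tau\le T/2\}$, the conditional law of $X'(T)$ is within $\eps$ of $\pi_y$ by~\eqref{eq:L2}. Finally, $\p(\tau>T/2)\le N/T\lesssim\eps$ by~\eqref{eq:separation}.
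\end{proof}

\section{Metastability of the well process}\label{sec:main}

We now compare $X$ with $\hat Y(t)=Y(t/t_{a,\gamma})$, first through their Dirichlet forms and then through their semigroups.

\subsection{Comparing the Dirichlet forms}
Let $\hat\pi(y)=\pi(\cC_y)$; it is convenient not to normalize this measure. Write $y^l$ for $y$ with its $l$'th coordinate reversed. The wells $\cC_y$ and $\cC_{y^l}$ are joined through the set of saddles
\[
\cD(y,l)=\{\xi:\ \xi_{v_l}\ne\xi_{w_l}\,,\ \text{ and }\ \xi_{v_k}=\xi_{w_k}=y_k\text{ for all }k\ne l\}\,.
\]
As $\sigma$ ranges over $\cC_y$, the configurations $\sigma^{v_l}$ and $\sigma^{w_l}$ list each element of $\cD(y,l)$ exactly once. By Definition~\ref{def:Y}, the jump rate of $\hat Y$ from $y$ to $y^l$, multiplied by $\hat\pi(y)$, is therefore
\begin{equation}\label{eq:Qhat}
\hat Q(y,y^l)=\frac12\sum_{\sigma\in\cC_y}\big(\pi(\sigma^{v_l})+\pi(\sigma^{w_l})\big)=\frac12\,\pi(\cD(y,l))\asymp e^{-b_l}\,.
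\end{equation}
The last step uses~\eqref{eq:saddle} and $\pi(\cC_y)\asymp1$. Since $\cD(y,l)=\cD(y^l,l)$, the chain $\hat Y$ is reversible with respect to $\hat\pi$, with Dirichlet form
\[
\hat\cE(g,g')=\sum_{\{y,y^l\}}\hat Q(y,y^l)\big(g(y)-g(y^l)\big)\big(g'(y)-g'(y^l)\big)\,,\qquad\hat\cE(g)=\hat\cE(g,g)\,.
\]

Extend any $g:\{\pm1\}^K\to\mathbb R$ to $[-1,1]^K$ so that it is affine in each coordinate, and define
\begin{equation}\label{eq:G}
G(\sigma)=g\Big(\frac{\sigma_{v_1}+\sigma_{w_1}}2,\dots,\frac{\sigma_{v_K}+\sigma_{w_K}}2\Big)\,.
\end{equation}
Thus $G=g(y)$ on $\cC_y$, and $G=\frac12(g(y)+g(y^l))$ on $\cD(y,l)$. The following is the main estimate of the paper.

\begin{proposition}\label{prop:forms}
For all $f:\Sigma_N\to\mathbb R$ and $g:\{\pm1\}^K\to\mathbb R$, with $G$ as in~\eqref{eq:G},
\begin{align}
\big|\langle f,G\rangle_\pi-\langle\Lambda f,g\rangle_{\hat\pi}\big|&\lesssim\eps\,\|f\|_{L^2(\pi)}\,\|g\|_{L^2(\hat\pi)}\,,\label{eq:inner}\\
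\big|\cE(f,G)-\hat\cE(\Lambda f,g)\big|&\lesssim\eps\,\cE(f)^{1/2}\,\hat\cE(g)^{1/2}\,.\label{eq:forms}
\end{align}
\end{proposition}

\begin{proof}
The difference in~\eqref{eq:inner} equals $\E_\pi[fG\,\mathbf 1\{\SK=\partial\}]$. By Lemma~\ref{lem:weights}, we have $\pi(\SK=\partial)\lesssim\eps^2$ and $\max|G|=\max|g|\lesssim\|g\|_{L^2(\hat\pi)}$. Cauchy--Schwarz then gives~\eqref{eq:inner}.

Both sides of~\eqref{eq:forms} vanish if $f$ or $g$ is constant, so we may normalize $\cE(f)=\hat\cE(g)=1$. The function $G$ changes only when an endpoint of some $e_l$ is flipped. Each such pair of neighbors is uniquely of the form $\{\xi,\xi^+\}$ or $\{\xi,\xi^-\}$ with $e_l\notin\sat(\xi)$. As $g$ is affine in each coordinate, $G(\xi^\pm)-G(\xi)=\pm d(\xi,l)$, where $d(\xi,l)$ is an average of numbers of the form $\frac12(g(y)-g(y^l))$. By~\eqref{eq:Qhat} and $\hat\cE(g)=1$,
\[
|d(\xi,l)|\lesssim e^{b_l/2}\,.
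\]
With this notation,
\begin{equation}\label{eq:expansion}
\cE(f,G)=\sum_{l\le K}\ \sum_{\xi:\,e_l\notin\sat(\xi)}\ \sum_\pm\ \pm\,Q(\xi,\xi^\pm)\,d(\xi,l)\,\big(f(\xi^\pm)-f(\xi)\big)\,.
\end{equation}
Since $\cE(f)=1$, we have $Q(\xi,\xi^\pm)|f(\xi^\pm)-f(\xi)|\le Q(\xi,\xi^\pm)^{1/2}\le\pi(\xi)^{1/2}$. So each term of~\eqref{eq:expansion} has absolute value
\begin{equation}\label{eq:term}
\lesssim\big(\pi(\xi)\,e^{b_l}\big)^{1/2}\lesssim1\,.
\end{equation}
We turn~\eqref{eq:expansion} into $\hat\cE(\Lambda f,g)$ in three steps, each of which changes every term by $\lesssim\eps$. This suffices, as there are at most $N2^N$ terms.

\smallskip
\textbf{Step 1.} Discard the terms in which a second edge $e_k$, $k\ne l$, is unsatisfied in $\xi$. By~\eqref{eq:term}, \eqref{eq:weights} and~\eqref{eq:separation}, each has absolute value $\lesssim e^{-b_k/2}\le\eps$. In the remaining terms $\xi$ is a saddle, and $\xi^\pm$ lie in neighboring wells with labels $y^\pm$. Moreover, $d(\xi,l)=\frac12(g(y^+)-g(y^-))$.

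\smallskip
\textbf{Step 2.} Replace $Q(\xi,\xi^\pm)$ by $\pi(\xi)$. This multiplies the term by $1+\pi(\xi)/\pi(\xi^\pm)$, so by~\eqref{eq:term} and~\eqref{eq:saddle} it changes by $\lesssim e^{-b_l}\le\eps$. The value $f(\xi)$ now cancels between the two signs, and we are left with
\begin{equation}\label{eq:reduced}
\sum_{\{y^+,y^-\}}\ \sum_{\xi\in\cD(y^+,l)}\frac{\pi(\xi)}2\,\big(g(y^+)-g(y^-)\big)\big(f(\xi^+)-f(\xi^-)\big)\,.
\end{equation}
Here the outer sum is over pairs of labels that differ in a single coordinate $l$, with $y^\pm_l=\pm1$.

\smallskip
\textbf{Step 3.} Replace $f(\xi^\pm)$ by $\Lambda f(y^\pm)$. By Lemma~\ref{lem:poincare}, $\pi(\xi^\pm)\,|f(\xi^\pm)-\Lambda f(y^\pm)|\lesssim(\eps T)^{1/2}$. By~\eqref{eq:saddle} and~\eqref{eq:separation}, each replacement therefore costs
\[
\pi(\xi)\,|d(\xi,l)|\,\big|f(\xi^\pm)-\Lambda f(y^\pm)\big|\lesssim e^{-b_l}\,e^{b_l/2}\,(\eps T)^{1/2}\le\eps\,.
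\]
By~\eqref{eq:Qhat}, these replacements turn~\eqref{eq:reduced} into exactly $\hat\cE(\Lambda f,g)$.
\end{proof}

\subsection{Intertwining the semigroups}

\begin{proposition}\label{prop:intertwining}
Uniformly in $t\ge0$ and $y\in\{\pm1\}^K$,
\[
\dtv\Big(\pi_yP_t\,,\ \sum_z\hat P_t(y,z)\,\pi_z\Big)\lesssim\eps\,.
\]
\end{proposition}

\begin{proof}
Let $R_t=\Lambda P_t-\hat P_t\Lambda$, so that the distance in question is $\frac12\sum_\sigma|R_t(y,\sigma)|$. By reversibility, $L^2(\pi)$ and $L^2(\hat\pi)$ have orthonormal bases of eigenfunctions of the generators of $X$ and $\hat Y$. Let $f$ and $g$ be members of these bases, with eigenvalues $-\lambda\le0$ and $-\mu\le0$. Then
\begin{equation}\label{eq:entry}
\langle R_tf,g\rangle_{\hat\pi}=(e^{-\lambda t}-e^{-\mu t})\,\langle\Lambda f,g\rangle_{\hat\pi}\,.
\end{equation}
We claim that this is $\lesssim\eps$ in absolute value, and may assume $\lambda\ne\mu$. We have $\cE(f,G)=\lambda\langle f,G\rangle_\pi$ and $\hat\cE(\Lambda f,g)=\mu\langle\Lambda f,g\rangle_{\hat\pi}$, and so
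\[
(\lambda-\mu)\langle\Lambda f,g\rangle_{\hat\pi}=\lambda\big(\langle\Lambda f,g\rangle_{\hat\pi}-\langle f,G\rangle_\pi\big)+\big(\cE(f,G)-\hat\cE(\Lambda f,g)\big)\,.
\]
Since $\cE(f)=\lambda$ and $\hat\cE(g)=\mu$, Proposition~\ref{prop:forms} gives
\[
|\langle\Lambda f,g\rangle_{\hat\pi}|\lesssim\eps\,\frac{\lambda+\sqrt{\lambda\mu}}{|\lambda-\mu|}\le2\eps\,\frac{\max\{\lambda,\mu\}}{|\lambda-\mu|}\,.
\]
On the other hand, for every $t\ge0$,
\[
|e^{-\lambda t}-e^{-\mu t}|\le\frac{|\lambda-\mu|}{\max\{\lambda,\mu\}}\,.
\]
Indeed, if $\mu<\lambda$, say, then convexity gives $e^{-\mu t}\le\frac\mu\lambda e^{-\lambda t}+1-\frac\mu\lambda$. Inserting the two bounds into~\eqref{eq:entry} proves the claim.

The indicators $\mathbf 1_\sigma$ and $\mathbf 1_y$ have norm at most one, so their coefficients in the two bases are at most one in absolute value. Expanding them yields
\[
\hat\pi(y)\,|R_t(y,\sigma)|=|\langle R_t\mathbf 1_\sigma,\mathbf 1_y\rangle_{\hat\pi}|\lesssim2^{N+K}\eps\lesssim\eps\,.
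\]
Divide by $\hat\pi(y)\asymp1$ and sum over $\sigma$.
\end{proof}

\subsection{Finite-dimensional distributions}
It remains to iterate Proposition~\ref{prop:intertwining}, as in the argument of Rogers and Pitman~\cite{RP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t_i=s_it_{a,\gamma}$, so that $Y(s_i)=\hat Y(t_i)$, and let $\delta=e^{CW}\eps$ for a sufficiently large $C=C(\beta)$. By~\eqref{eq:Qhat}, \eqref{eq:separation} and $\hat\pi\asymp1$, the total jump rate of $\hat Y$ is $\lesssim\eps/T$. Hence
\begin{equation}\label{eq:Y-still}
\p\big(\hat Y\text{ is not constant on }[0,T]\big)\lesssim\eps\,.
\end{equation}

Suppose first that $t_1\ge T$, and set $t_0=T$. For $0\le k\le n$, let
\[
p_k=\Law\big(\SK(X(t_0)),\dots,\SK(X(t_k)),X(t_k)\big)\,,\qquad q_k=\Law\big(\hat Y(t_0),\dots,\hat Y(t_k),\zeta_k\big)\,,
\]
where $\zeta_k$ has law $\pi_{\hat Y(t_k)}$ conditionally on $\hat Y$. Lemma~\ref{lem:entrance} and~\eqref{eq:Y-still} give $\dtv(p_0,q_0)\le\delta$.

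Let $\Gamma_k$ be the Markov kernel that runs the Glauber dynamics on the last entry for time $u=t_{k+1}-t_k$, and then adds the label of the result to the list of labels. By the Markov property, $p_{k+1}=p_k\Gamma_k$. The first labels $(y_0,\dots,y_k)$ have the same law under $q_k\Gamma_k$ and $q_{k+1}$. Given these labels, the configuration has law $\pi_{y_k}P_u$ under the former and $\sum_z\hat P_u(y_k,z)\pi_z$ under the latter. In both cases, the new label is obtained by applying $\SK$ to the configuration. Proposition~\ref{prop:intertwining} thus gives $\dtv(q_k\Gamma_k,q_{k+1})\le\delta$. Since Markov kernels contract total variation,
\[
\dtv(p_{k+1},q_{k+1})\le\dtv(p_k,q_k)+\delta\,.
\]
By induction, the left-hand side of~\eqref{eq:main} is at most $\dtv(p_n,q_n)\le(n+1)\delta$.

If $t_1<T$, replace each $t_i$ by $\max\{t_i,T\}$. By Lemma~\ref{lem:entrance} and~\eqref{eq:Y-still}, this changes the two laws in~\eqref{eq:main} by at most $Ne^{-2t_1}+\delta$ and $\delta$ respectively. In all cases the distance is at most $Ne^{-2t_1}+(n+3)\delta$. Since $4\delta\le e^{-N}$ for large $N$, this proves~\eqref{eq:main}.
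\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGM}
L.~Avena, F.~Castell, A.~Gaudilli\`ere, and C.~M\'elot.
Approximate and exact solutions of intertwining equations through random spanning forests.
arXiv:1702.05992.

\bibitem{BL}
J.~Beltr\'an and C.~Landim.
Tunneling and metastability of continuous time Markov chains.
\emph{J. Stat. Phys.}, 140:1065--1114, 2010.

\bibitem{BBG}
G.~Ben~Arous, A.~Bovier, and V.~Gayrard.
Glauber dynamics of the random energy model. I. Metastable motion on the extreme states.
\emph{Comm. Math. Phys.}, 235:379--425, 2003.

\bibitem{BEGK}
A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein.
Metastability and low lying spectra in reversible Markov chains.
\emph{Comm. Math. Phys.}, 228:219--255, 2002.

\bibitem{CKS}
W.-K. Chen, H.~Kim, and A.~Sen.
Some rigorous results on the L\'evy spin glass model.
arXiv preprint, 2023.

\bibitem{CB}
P.~Cizeau and J.-P. Bouchaud.
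Mean field theory of dilute spin-glasses with power-law interactions.
\emph{J. Phys. A}, 26:L187, 1993.

\bibitem{GG}
R.~Gheissari and C.~Grant.
Metastability in Glauber dynamics for heavy-tailed spin glasses.
arXiv:2407.11874.

\bibitem{HiSh}
B.~Hilder and U.~Sharma.
Quantitative coarse-graining of Markov chains.
arXiv:2201.10256.

\bibitem{HS}
R.~Holley and D.~Stroock.
Simulated annealing via Sobolev inequalities.
\emph{Comm. Math. Phys.}, 115:553--569, 1988.

\bibitem{JL}
A.~Jagannath and P.~Lopatto.
Existence of the free energy for heavy-tailed spin glasses.
arXiv preprint, 2022.

\bibitem{LLM}
C.~Landim, M.~Loulakis, and M.~Mourragui.
Metastable Markov chains: from the convergence of the trace to the convergence of the finite-dimensional distributions.
arXiv:1703.09481.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

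\bibitem{MNP}
D.~Mugnolo, R.~Nittka, and O.~Post.
Convergence of sectorial operators on varying Hilbert space.
arXiv:1007.3932.

\bibitem{Post}
O.~Post.
Spectral convergence of quasi-one-dimensional spaces.
\emph{Ann. Henri Poincar\'e}, 7:933--973, 2006.

\bibitem{RP}
L.~C.~G. Rogers and J.~W. Pitman.
Markov functions.
\emph{Ann. Probab.}, 9:573--582, 1981.

\end{thebibliography}

\end{document}
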